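\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\title{A one-page proof that $6k$-connected tournaments are $k$-linked}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Hou, Yu and Zhou proved that every $\lceil 12.5k-6\rceil$-connected
tournament with minimum out-degree at least $21k-14$ is $k$-linked. We give a
one-page proof of a stronger statement: every $6k$-connected semicomplete
digraph is $k$-linked. No degree hypothesis is needed. The proof uses only
Menger's theorem, Hall's theorem and the existence of kings.
\end{abstract}

\section{Introduction}

Digraphs are finite and have no loops or parallel arcs. Paths are directed, a
single vertex counts as a path, and \emph{disjoint} means vertex-disjoint. A
digraph is \emph{semicomplete} if every two vertices are joined by at least one
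arc, and a \emph{tournament} if they are joined by exactly one. It is
\emph{$m$-connected} if it has more than $m$ vertices and is strongly connected
after the deletion of any set of fewer than $m$ vertices. It is
\emph{$k$-linked} if, for all distinct vertices
$x_1,\dots,x_k,y_1,\dots,y_k$, there are disjoint paths $L_1,\dots,L_k$ such
that $L_i$ goes from $x_i$ to $y_i$.

\subsection*{Previous results}

Let $g(k)$ be the least integer such that every $g(k)$-connected tournament is
$k$-linked. Thomassen~\cite{Tho} proved that $g(k)=O(k!)$. K\"uhn, Lapinskas,
Osthus and Patel~\cite{KLOP} improved this to $O(k\log k)$,
Pokrovskiy~\cite{Pok} to $452k$, and Meng, Rolek, Wang and Yu~\cite{MRWY} to
$40k-31$. Bang-Jensen and Johansen~\cite{BJJ} gave the condition of
connectivity $13k-6$ and minimum out-degree $28k-13$. Chen, Hou, Yu and Zhou
reported a gap in that argument and proved the following.

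\begin{theorem}[Chen, Hou, Yu and Zhou~\cite{CHYZ}]\label{thm:old}
For every positive integer $k$, every $\lceil 12.5k-6\rceil$-connected
tournament with minimum out-degree at least $21k-14$ is $k$-linked.
\end{theorem}

This gives $g(k)\le 21k-14$, the best general bound that we know of in the
literature. Gir\~ao, Popielarz and Snyder~\cite{GPS} showed that
$g(k)\ge 2.5k-O(1)$.

Less connectivity suffices when the minimum out-degree $\delta^+$ is larger.
Zhou, Bang-Jensen and Yan~\cite{ZBY} proved that every $3k$-connected
semicomplete digraph with $\delta^+\ge 22k$ is $k$-linked. Theirs is the
simplest earlier proof we know of a result comparable to
Theorem~\ref{thm:old}, though its degree hypothesis is slightly stronger.
Improving on \cite{GS,GPS}, Zhou and Yan~\cite{ZY} proved that connectivity
$2k+1$ suffices when $\delta^+\ge 7k^2+36k$.

\subsection*{What is new}

We give a short proof of the following theorem.

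\begin{theorem}\label{thm:main}
For every positive integer $k$, every $6k$-connected semicomplete digraph is
$k$-linked.
\end{theorem}

Theorem~\ref{thm:main} implies Theorem~\ref{thm:old} for every $k\ge1$, because
$\lceil 12.5k-6\rceil\ge 6k$. (The definition of connectivity in \cite{CHYZ}
puts no condition on the number of vertices, but the degree hypothesis there
guarantees more than $6k$ of them.) It also lowers the bound on $g(k)$ from
$21k-14$ to $6k$. It does not imply the results of \cite{ZBY,ZY}, which assume
less connectivity and larger degrees. Section~\ref{sec:compare} compares our
proof with the earlier ones.

\section{Three classical facts}

We write $u\to v$ if $uv$ is an arc. We write $U\Rightarrow W$ if $u\to w$ for
all $u\in U$ and $w\in W$.

\medskip\noindent
\textbf{Menger's theorem} \cite{Men}. \emph{Let $S$ and $S'$ be sets of $m$
vertices each, not necessarily disjoint, in an $m$-connected digraph. Then
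there are $m$ disjoint paths from $S$ to $S'$.}

This is the usual set form of the theorem, which applies because no set of
fewer than $m$ vertices meets every path from $S$ to $S'$. Each vertex of $S$
starts exactly one of the $m$ paths, and each vertex of $S'$ ends exactly one.

\medskip\noindent
\textbf{Hall's theorem} \cite{Hall}. \emph{A finite family of sets has a system
of distinct representatives if, for every $r$, the union of any $r$ of the sets
has at least $r$ elements.}

\medskip\noindent
\textbf{Kings} (Landau~\cite{Lan}). \emph{Every nonempty semicomplete digraph
has a king, that is, a vertex that reaches every vertex in at most two steps.}

Indeed, let $v$ have maximum out-degree. A vertex that $v$ does not reach in at
most two steps would send an arc to $v$ and to every out-neighbour of $v$, and
so would have larger out-degree. Reversing all arcs shows that there is also an
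\emph{in-king}, a vertex reached from every vertex in at most two steps.

\section{Proof of Theorem~\ref{thm:main}}

We use induction on $k$. The case $k=1$ follows from strong connectivity. Let
$k\ge2$, let $D$ be a $6k$-connected semicomplete digraph, and let
$x_1,\dots,x_k,y_1,\dots,y_k$ be distinct vertices, called \emph{terminals}.
Deleting the terminals leaves a $4k$-connected semicomplete digraph $H$. Put
\[
A_i=\{v\in V(H):x_i\to v\},\qquad B_i=\{v\in V(H):v\to y_i\},
\]
and let $A=\bigcup_i A_i$ and $B=\bigcup_i B_i$. Since $D$ is $6k$-connected,
all its in- and out-degrees are at least $6k$. Hence $|A_i|,|B_i|\ge 4k$.

\paragraph{Step 1: remove short paths.}
Suppose that $H$ has a path of length at most $3$ from $A_i$ to $B_i$. Adding
$x_i$ and $y_i$ gives a path from $x_i$ to $y_i$ with at most six vertices and
no other terminal. Deleting it from $D$ leaves a $6(k-1)$-connected
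semicomplete digraph, in which the other $k-1$ pairs can be linked by
induction. So we may assume that
\begin{equation}\label{eq:far}
\text{for each $i$, there is no path of length at most $3$ from $A_i$ to $B_i$
in $H$.}
\end{equation}

\paragraph{Step 2: choose two kings.}
Let $a^*$ be a king of $H[A]$, and choose $q$ with $a^*\in A_q$. Let $a\in A$
and $b\in B_q$. If $a=b$ or $a\to b$, then $a^*$ reaches $b$ in at most three
steps, contrary to \eqref{eq:far}. Hence $b\to a$.

Similarly, let $b^*$ be an in-king of $H[B]$, and choose $p$ with $b^*\in B_p$
(possibly $p=q$). Let $a\in A_p$ and $b\in B$. If $a=b$ or $a\to b$, then $a$
reaches $b^*$ in at most three steps, so again $b\to a$. Thus
\begin{equation}\label{eq:arcs}
B_q\Rightarrow A\qquad\text{and}\qquad B\Rightarrow A_p .
\end{equation}

\paragraph{Step 3: find $4k$ disjoint paths.}
Greedily choose a set $S$ of $4k$ distinct vertices: for each $i$, two from
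$A_i$, which we label $x_i$, and then $2k$ more from $A_p$. Separately, choose
a set $S'$ of $4k$ distinct vertices: for each $i$, two from $B_i$, which we
label $y_i$, and then $2k$ more from $B_q$. This is possible because
$|A_i|,|B_i|\ge4k$. The sets $S$ and $S'$ may overlap.

By Menger's theorem, $H$ has $4k$ disjoint paths from $S$ to $S'$. Give each
path the $x$-label of its first vertex, if there is one, and the $y$-label of
its last vertex, if there is one. Then:
\begin{itemize}
\item[(a)] each terminal labels exactly two paths, and each path has at most
two labels;
\item[(b)] a path labelled $x_i$ starts in $A_i$, and a path with no $x$-label
starts in $A_p$;
\item[(c)] a path labelled $y_i$ ends in $B_i$, and a path with no $y$-label
ends in $B_q$.
\end{itemize}
In particular, every one of these paths starts in $A$ and ends in $B$.

\paragraph{Step 4: share out the paths.}
By (a), any $r$ terminals together label at least $2r/2=r$ paths. By Hall's
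theorem, there are $2k$ distinct paths $P_1,\dots,P_k,R_1,\dots,R_k$ in our
family such that $P_i$ has label $x_i$ and $R_i$ has label $y_i$.

Let $n_j$ be the number of paths with exactly $j$ labels. Counting paths and
labels gives $n_0+n_1+n_2=4k=n_1+2n_2$, so $n_0=n_2$. We can therefore give
each $P_i$ that has two labels its own unlabelled path $Q_i$. Define
\[
L_i=\begin{cases}
x_i\,P_i\,R_i\,y_i & \text{if $P_i$ has one label,}\\
x_i\,P_i\,Q_i\,R_i\,y_i & \text{if $P_i$ has two labels.}
\end{cases}
\]
The first and last arcs of $L_i$ exist because $P_i$ starts in $A_i$ and $R_i$
ends in $B_i$. In the first case, $P_i$ ends in $B_q$ and $R_i$ starts in $A$.
In the second case, $P_i$ ends in $B$, the path $Q_i$ runs from $A_p$ to $B_q$,
and $R_i$ starts in $A$. In both cases \eqref{eq:arcs} supplies the remaining
joining arcs.

The $4k$ paths are disjoint and contain no terminal, and none of them is used
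twice. Hence $L_1,\dots,L_k$ are disjoint paths, and $L_i$ goes from $x_i$ to
$y_i$. \qed

\section{Comparison with earlier proofs, and credit}\label{sec:compare}

The proofs in \cite{CHYZ} and \cite{ZBY} both build a special set of vertices
by repeatedly extracting vertices of extremal degree. They join this set to the
$y_i$ by Menger's theorem, and they reach it from the $x_i$ by short paths
constructed separately. Much of the work lies in keeping all these paths
disjoint.
\begin{itemize}
\item The proof in \cite{CHYZ} uses an anchor lemma proved with median orders,
a sequence of $\lceil 8.5k-6\rceil$ pairs of vertices, the deficiency form of
Hall's theorem, and a chain of out-degree estimates. It also quotes $g(2)=5$.
\item The proof in \cite{ZBY} uses a quantitative strengthening of Landau's
theorem, a ``nearly in-dominating'' set of $3k$ vertices, and a division of the
$x_i$ into two types. It then twice applies a lemma that is proved by counting
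paths of length two and rerouting a minimum path system.
\end{itemize}
Our proof needs no such special set. After Step~1, every non-terminal vertex of
the linkage comes from a single application of Menger's theorem, so
disjointness is automatic. Any family of paths given by that theorem will do,
and its paths are never shortened or rerouted. The only degree estimate is
$|A_i|,|B_i|\ge 4k$.

Some of the ideas are old. In the absence of a short path from $x$ to $y$, the
in-neighbours of $y$ send arcs to the out-neighbours of $x$, and these arcs can
be used to pass from the end of one path to the start of another. This
observation comes from the work of Thomassen~\cite{Tho} and
Bang-Jensen~\cite{BJ} on linkages; see \cite{CBYZ} for a recent use. A similar
dichotomy underlies the anchor lemma of \cite{Pok,MRWY,CHYZ}. Deleting a short
path and applying induction is standard, and in-kings are central to
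\cite{ZBY}.

Two ingredients are, to our knowledge, new. The first is to take kings in the
\emph{unions} $A$ and $B$, which yields two sets $A_p$ and $B_q$ that serve all
$k$ pairs at once. The second is to give every terminal \emph{two} paths, so
that Hall's theorem assigns each terminal a path of its own however Menger's
theorem pairs up the ends.

\begin{thebibliography}{99}\small

\bibitem{BJ} J. Bang-Jensen, On the 2-linkage problem for semicomplete
digraphs, \emph{Ann. Discrete Math.} 41 (1989), 23--37.

\bibitem{BJJ} J. Bang-Jensen and K. S. Johansen, Every $(13k-6)$-strong
tournament with minimum out-degree at least $28k-13$ is $k$-linked,
\emph{Discrete Math.} 345 (2022); arXiv:2108.02639.

\bibitem{CHYZ} B. Chen, X. Hou, G. Yu and X. Zhou, A new connectivity bound for
a tournament to be highly linked, arXiv preprint, November 2023.

\bibitem{CBYZ} X. Chen, J. Bang-Jensen, J. Yan and J. Zhou, On the 2-linkage
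problem for split digraphs, arXiv:2603.07603 (2026).

\bibitem{GPS} A. Gir\~ao, K. Popielarz and R. Snyder, $(2k+1)$-connected
tournaments with large minimum out-degree are $k$-linked, \emph{Combinatorica}
41 (2021), 815--837.

\bibitem{GS} A. Gir\~ao and R. Snyder, Highly linked tournaments with large
minimum out-degree, \emph{J. Combin. Theory Ser. B} 139 (2019), 251--266.

\bibitem{Hall} P. Hall, On representatives of subsets, \emph{J. London Math.
Soc.} 10 (1935), 26--30.

\bibitem{KLOP} D. K\"uhn, J. Lapinskas, D. Osthus and V. Patel, Proof of a
conjecture of Thomassen on Hamilton cycles in highly connected tournaments,
\emph{Proc. London Math. Soc.} 109 (2014), 733--762.

\bibitem{Lan} H. G. Landau, On dominance relations and the structure of animal
societies III, \emph{Bull. Math. Biophys.} 15 (1953), 143--148.

\bibitem{MRWY} W. Meng, M. Rolek, Y. Wang and G. Yu, An improved linear
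connectivity bound for tournaments to be highly linked, \emph{European J.
Combin.} 98 (2021), 103390.

\bibitem{Men} K. Menger, Zur allgemeinen Kurventheorie, \emph{Fund. Math.} 10
(1927), 96--115. For the directed form see J. Bang-Jensen and G. Gutin,
\emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, 2009.

\bibitem{Pok} A. Pokrovskiy, Highly linked tournaments, \emph{J. Combin. Theory
Ser. B} 115 (2015), 339--347.

\bibitem{Tho} C. Thomassen, Connectivity in tournaments, in \emph{Graph Theory
and Combinatorics (Cambridge, 1983)}, Academic Press, 1984, 305--313.

\bibitem{ZBY} J. Zhou, J. Bang-Jensen and J. Yan, On the $k$-linkage problem
for generalizations of semicomplete digraphs, arXiv:2503.10295 (2025).

\bibitem{ZY} J. Zhou and J. Yan, Proof of the linkage conjecture for highly
connected tournaments, arXiv:2507.22651 (2025).

\end{thebibliography}
\end{document}
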